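# Substitution tilings that are mixing in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primitive substitution tilings of finite local complexity are never strongly mixing. We show that in dimension $d\ge2$ this obstruction can disappear on every proper subspace. We construct substitution $\mathbb Z^d$ and $\mathbb R^d$ actions whose restriction to each hyperplane is mixing of all orders. In particular, every nonzero translation is a mixing transformation. For these systems we determine all mixing sequences of translations: they are the sequences whose number of nonzero digits, in the numeration system of the substitution, tends to infinity.

## 1. Introduction and statement of results

Let $G$ be $\mathbb Z^d$ or $\mathbb R^d$, and let $(\varphi_v)_{v\in G}$ be a continuous action on a compact metric space $\Omega$ preserving a probability measure $\mu$. A sequence $(v_t)$ in $G$ is *mixing* if
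$$\mu(A\cap\varphi_{v_t}^{-1}A')\to\mu(A)\mu(A')$$
for all Borel sets $A,A'$. It is *topologically mixing* if, for all nonempty open $U,U'$, the set $U\cap\varphi_{v_t}^{-1}U'$ is nonempty for large $t$.

Let $V\subset\mathbb R^d$ be a linear subspace. The action is *mixing along $V$* if every sequence tending to infinity in $V\cap G$ is mixing. It is *mixing of all orders along $V$* if, for all $k\ge2$ and all Borel sets $A_i$,
$$\mu\Big(\bigcap_{i=1}^k\varphi_{v_i}^{-1}A_i\Big)\longrightarrow\prod_{i=1}^k\mu(A_i) \tag{1.1}$$
whenever $v_i\in V\cap G$ and $|v_i-v_j|\to\infty$ for all $i\neq j$.

Next we describe the tiling systems. Let $Q$ be an expanding integer matrix, $D$ a set of representatives of $\mathbb Z^d/Q\mathbb Z^d$, and $\mathcal A$ a finite alphabet. A *substitution* is a map $\zeta:\mathcal A\to\mathcal A^D$. It acts on configurations by $\zeta(\omega)_{Qm+\delta}=\zeta(\omega_m)_\delta$. It is *primitive* if some power of it sends each letter to a pattern containing all letters.

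Take a fixed point of $\zeta$ and replace each letter by a labelled polyhedral tile, whose shape depends only on the letter, so that the tiles fit together like the cubes of $\mathbb Z^d$. This gives a tiling of finite local complexity (FLC). The closure $\Omega$ of its $G$-orbit, with $\varphi_v\mathcal T=\mathcal T-v$, is a *substitution tiling system*. Like the tile lengths in [KSS], the shapes are parameters, and need not be self-affine; see [CS]. For $G=\mathbb Z^d$ we require integer vertices, and $\Omega$ is then a subshift.

Dekking and Keane [DK] proved that primitive substitution $\mathbb Z$-actions are never mixing. Solomyak [So] extended this to self-affine tilings, and Frank and Sadun [FS, Theorem 4.13] to a broad class of hierarchical tilings. Later work has therefore studied weaker properties. Kenyon, Sadun and Solomyak [KSS] characterized topological mixing on two letters when the second eigenvalue does not have modulus one, and asked what happens in higher dimensions. Weak mixing for typical shapes is treated in [CS, Tr], and directional properties of general actions in [RRS]. Korfanty and Strungaru [KS] recently answered a question of [KSS] by showing that the pinwheel tiling is mixing. Their proof uses invariance under all rotations, which an FLC tiling space cannot have.

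Our main result shows that the classical obstruction need not affect any subgroup of lower dimension.

**Theorem 1.1.** *Let $d\ge2$, and let $G=\mathbb Z^d$ or $\mathbb R^d$. There is a minimal, uniquely ergodic FLC tiling system, generated by a primitive substitution, such that*

**(i)** *the action is mixing of all orders along every proper subspace of $\mathbb R^d$; in particular, $\varphi_v$ is mixing of all orders for every $v\in G\setminus\{0\}$;*

**(ii)** *the full $G$-action is not topologically mixing.*

**Remarks.**

1. To our knowledge, no primitive FLC substitution tiling was previously known to have even one mixing translation. By the non-mixing theorems above, the word "proper" cannot be removed from (i).

2. The examples are relatives of Chacon's transformation and of the $\mathbb Z^2$-actions of Park and Robinson [PR]. The closest earlier result is the description of the weak limits of powers of Chacon's map by Janvresse, Prikhod'ko, de la Rue and Ryzhikov [JPRR]. The equivalence of (a) and (b) in Theorem 1.2 is a higher-dimensional counterpart of what they obtain for mixing sequences.

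3. The tilings are shape deformations of lattice substitution tilings. We do not obtain self-affine examples, and we do not address the one-dimensional conjecture of [KSS].

The construction is explicit. Write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the associated operator norm, and $B_r=\{n\in\mathbb Z^d:|n|\le r\}$. Fix the following data:

- an integer $R\ge1$ and a function $w:\mathbb Z^d\to G$, supported in $B_R\setminus\{0\}$, whose values generate a dense subgroup $\Gamma$ of $G$;
- an integer matrix $Q$ with $\|Q^{-1}\|\le 1/(20R)$;
- an integer $\rho\ge 4d\max|w|$.

Put $D=\mathbb Z^d\cap Q[-\frac12,\frac12)^d$. Every $n\in\mathbb Z^d$ has a unique finite expansion $n=\sum_jQ^jn_j$ with digits $n_j\in D$. Our tiling is the cubical grid with the vertex $n$ moved to
$$\rho n+\sum_j w(n_j). \tag{1.2}$$
In Section 2 we check that it generates a minimal, uniquely ergodic substitution tiling system $(\Omega,\mu)$.

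Let $\nu(n)$ be the number of nonzero digits of $n$. For $v\in G$ put $[v]=\lfloor v/\rho\rfloor\in\mathbb Z^d$, with the floor taken in each coordinate, and $\kappa(v)=\nu([v])$. The first step towards Theorem 1.1 is a complete criterion for mixing.

**Theorem 1.2.** *For a sequence $(v_t)$ in $G$ the following are equivalent:*

**(a)** *$\kappa(v_t)\to\infty$;*

**(b)** *the sequence is mixing;*

**(c)** *the sequence is topologically mixing.*

*Moreover, (1.1) holds whenever $\kappa(v_i-v_j)\to\infty$ for all $i\ne j$.*

The second step locates the vectors with few digits.

**Proposition 1.3.** *Let $V$ be a proper subspace of $\mathbb R^d$. Suppose that either*

**(i)** *the characteristic polynomial of $Q$ is irreducible over $\mathbb Q$ and all its roots are positive; or*

**(ii)** *$Q=qI$ with $q>0$, and $V\cap\mathbb Z^d=\{0\}$.*

*Then $\kappa(v)\to\infty$ as $v\to\infty$ in $V\cap G$.*

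Condition (a) plays the role of the growth of excess in [KSS]. There, the population vectors of long words fill longer and longer intervals, and this gives topological mixing. Here we show that the displacement between two vertices has a nearly translation invariant *distribution*, and this gives strong mixing. Related distributions for the ordinary sum of digits satisfy central limit theorems [EH, HJR].

## 2. Preliminaries

Throughout, $C$ denotes constants that depend only on the data, and $E=B_1$. The set $D$ is a complete residue system modulo $Q\mathbb Z^d$ and contains $B_{9R}$. Every nonzero vector of $Q\mathbb Z^d$ has norm at least $20R$.

A digit $\delta$ is *interior* if $\delta+E\subset D$. The digit $0$ and all digits in the support of $w$ are interior. So is
$$\delta_*=(R+2)e_1,$$
and $w$ vanishes on $\delta_*+E$.

Let $\mathbb Z_Q=\varprojlim\mathbb Z^d/Q^j\mathbb Z^d$. This compact group contains $\mathbb Z^d$, and its elements are the series $x=\sum_{j\ge0}Q^jx_j$ with $x_j\in D$. Under Haar measure $\mathbb P$ the digits are independent and uniform. Adding $c\in\mathbb Z^d$ to $x$ produces *carries* $c_j\in\mathbb Z^d$, defined by
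$$c_0=c,\qquad x_j+c_j=(x+c)_j+Qc_{j+1}. \tag{2.1}$$
For fixed $c$, the carry $c_j$ depends only on $x_0,\dots,x_{j-1}$.

**Lemma 2.1.**

**(i)** *We have $|c_j|\le\max(1,2^{-j}|c|)$. If $|c|\le20R$, then $c_j\in E$ for all $j\ge1$.*

**(ii)** *If $c_j\in E$ and one of the digits $x_j$, $(x+c)_j$ is interior, then $c_{j+1}=0$.*

*Proof.* By (2.1) and the definition of $D$, we have $|c_{j+1}|<1+|c_j|/(20R)$. Since carries are integer vectors, (i) follows. In (ii), either $x_j+c_j\in D$ or $(x+c)_j-c_j\in D$, and congruent elements of $D$ are equal. ∎

Taking $x=0$, we see that $n\in\mathbb Z^d$ has a finite expansion, of length $O(\log(2+|n|))$. Hence, for each fixed $K$,
$$\#\{n:\ |n|\le N,\ \nu(n)\le K\}=O\big((\log N)^K\big). \tag{2.2}$$

Let $X\subset\mathbb Z_Q$ be the set of points with infinitely many zero digits. It contains $\mathbb Z^d$ and has full measure. By Lemma 2.1, adding $n\in\mathbb Z^d$ to $x\in X$ changes finitely many digits. Thus $X$ is invariant, and we may define
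$$H(x,n)=\sum_{j\ge0}\big(w((x+n)_j)-w(x_j)\big)\in\Gamma .$$
This is a cocycle: $H(x,n+m)=H(x,n)+H(x+n,m)$.

**Lemma 2.2.** *Let $x\in X$, $n\in\mathbb Z^d$, $e\in E$ and $j\ge0$.*

**(i)** *$H(x,Q^je)\in w(D)-w(D)$, and $H(x,e)$ is determined by the digits of $x$ up to its first zero digit.*

**(ii)** *$\nu(n+Q^je)\le\nu(n)+1$.*

**(iii)** *$|H(x,n)|\le C\nu(n)$ and $\nu(-n)\le C\nu(n)$.*

**(iv)** *The expansions of $x$ and $x+n$ differ in at least $\nu(n)/C$ places.*

*Proof.* Suppose $e\neq0$. When $Q^je$ is added, the digits that change occupy an interval of levels $[j,l]$, and the carries into these levels lie in $E\setminus\{0\}$. By Lemma 2.1(ii), neither the old nor the new digits at the levels in $[j,l)$ are interior. These digits are therefore nonzero and outside the support of $w$. This proves (i) and (ii).

Every element of $D-D$ is a sum of at most $C$ elements of $E$. So $\pm n$ is a sum of at most $C\nu(n)$ vectors $Q^je$, which gives (iii). For (iv), apply (ii) in the same way to the finite sum $n=\sum_jQ^j((x+n)_j-x_j)$. ∎

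Define the *label* of $x\in X$ to be the function $a(x):E\to\Gamma$ given by $a(x)(e)=H(x,e)$. By Lemma 2.2(i), the set $\mathcal A$ of labels is finite and equals $a(\mathbb Z^d)$. The same lemma gives
$$a(n+Q^lm)=a(n)\ \text{ for all } m\in\mathbb Z^d,\quad\text{if one of }n_0,\dots,n_{l-1}\text{ is zero}. \tag{2.3}$$

For $\delta\in D$ and $e\in E$, write $\delta+e=\delta'+Qe'$ with $\delta'\in D$ and $e'\in E$, and set
$$\zeta(a)_\delta(e)=w(\delta')-w(\delta)+a(e').$$
Then $a(\delta+Qx)=\zeta(a(x))_\delta$. Thus $\zeta$ is a substitution on $\mathcal A$ with fixed point $(a(n))_{n\in\mathbb Z^d}$.

By (2.3), each letter occurs in $\zeta^l(b)$ for every $b\in\mathcal A$ once $l$ is large, so $\zeta$ is primitive. The sites not covered by (2.3) form a periodic set of density $(1-1/|D|)^l$. The fixed point is therefore a regular Toeplitz configuration, and its orbit closure is minimal and uniquely ergodic.

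We now define the tiles. Cut each unit cube into the $d!$ simplices whose vertices form a monotone lattice path. For $x\in X$, let $F_x:\mathbb R^d\to\mathbb R^d$ be affine on each simplex, with
$$F_x(n)=\rho n+H(x,n),\qquad n\in\mathbb Z^d.$$
The partial derivatives of $F_x-\rho\,\mathrm{id}$ are values of $H(\cdot,e_i)$. Hence this map has Lipschitz constant at most $2d\max|w|\le\rho/2$. It follows that $F_x$ is a homeomorphism and
$$|F_x(u)-F_x(u')|\ge\tfrac\rho2|u-u'|. \tag{2.4}$$

Let $\mathcal T_x$ be the tiling by the sets $F_x(n+[0,1]^d)$, labelled by $a(x+n)$. The label determines the tile relative to its vertex $F_x(n)$, and
$$\mathcal T_{x+n}=\mathcal T_x-F_x(n). \tag{2.5}$$
The tiling $\mathcal T_0$ has vertices (1.2). Let $\Omega$ be the closure of its $G$-orbit. It contains every $\mathcal T_x$, because each patch of $\mathcal T_x$ depends on finitely many digits of $x$.

The system $\Omega$ is a suspension of the subshift of labels, so it too is minimal and uniquely ergodic. To describe its measure, let $\mathbb Z^d$ act on $X\times G$ by $(x,s)\mapsto(x+n,s-F_x(n))$. This action preserves the product of the Haar measures and commutes with translations in $s$. A fundamental domain is $\{(x,s):s\in S_x\}$, where $S_x=G\cap F_x([0,1)^d)$. Thus, for a normalizing constant $c_*>0$,
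$$\int f\,d\mu=c_*\int_X\int_{S_x}f(\mathcal T_x-s)\,ds\,d\mathbb P(x). \tag{2.6}$$

## 3. Proof of Theorem 1.2

Since $\mu$ has full support, (b) implies (c). We first show that (c) implies (a), by adapting the obstruction in [KSS, Proposition 3.2]. The rest of the section proves the last assertion of the theorem. That assertion includes (a)$\Rightarrow$(b), because $\kappa(v)\to\infty$ implies $\kappa(-v)\to\infty$ by Lemma 2.2.

**Proposition 3.1.** *For every $K$ there are nonempty open sets $U,U'\subset\Omega$ such that $U\cap\varphi_v^{-1}U'=\emptyset$ whenever $\kappa(v)\le K$.*

*Proof.* Choose $\delta$ with $w(\delta)\ne0$. For a large $l$, put
$$y=\sum_{j<l}Q^j\delta_*,\qquad m=\sum_{j<l}Q^j(\delta-\delta_*).$$
The first $l$ digits of $y$, $y+m$, $-y$ and $-y+m$ are $\delta_*$, $\delta$, $-\delta_*$ and $\delta-2\delta_*$, respectively. All four lie in $B_{9R}$, and only $\delta$ lies in $B_R$. Hence
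$$H(y,m)=l\,w(\delta),\qquad H(-y,m)=0.$$
The value $H(x,m)$ can be read from the labels along a fixed lattice path from $0$ to $m$. Let $P$ and $P'$ be the corresponding patches of $\mathcal T_y$ and $\mathcal T_{-y}$. Let $U$ and $U'$ consist of the tilings that contain a translate of $P$, respectively $P'$, by a vector of norm less than $1$.

Suppose that $\kappa(v)\le K$ and that $U\cap\varphi_v^{-1}U'$ is nonempty. This open set contains a translate of $\mathcal T_0$. So there are $x,n\in\mathbb Z^d$ with
$$H(x,m)=l\,w(\delta),\qquad H(x+n,m)=0,\qquad |F_x(n)-v|<2.$$
By Lemma 2.2(iii), $|F_x([v])-v|\le\rho+CK$. Thus (2.4) bounds $|n-[v]|$, and Lemma 2.2(ii) gives $\nu(n)\le K'$, where $K'$ depends on $K$ but not on $l$ or $v$. The cocycle identity now yields
$$l\,|w(\delta)|=|H(x+n,m)-H(x,m)|=|H(x+m,n)-H(x,n)|\le2CK'.$$
This is impossible if $l$ is large enough. ∎

We turn to sufficiency. Put $B=B_{2R+1}$, and let $\tilde w$ be the $Q\mathbb Z^d$-periodic extension of $w|_D$.

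**Lemma 3.2.** *Let $c\in\mathbb Z^d\setminus Q\mathbb Z^d$, and put $f(b)=\tilde w(b+c)-w(b)$. Then the vectors $f(b)-f(0)$, $b\in B$, generate $\Gamma$.*

*Proof.* Let $\Gamma'\subset\Gamma$ be the group they generate. Since $6R+2<20R$, the cube $B$ meets at most one $Q\mathbb Z^d$-translate of $B_R-c$. Since $|B|>2|B_R|$, there is $b\in B$ with $\tilde w(b+c)=w(b)=0$. Therefore $f(B)\subset\Gamma'$.

Suppose that $S=\{b:w(b)\notin\Gamma'\}\subset B_R$ is nonempty. For $b\in S$ we have $\tilde w(b+c)\notin\Gamma'$, so $b+c$ is congruent to some $b'\in S$. The vector $u=b'-b$ lies in $B_{2R}$ and is congruent to $c$. There is at most one such vector, so $u$ does not depend on $b$, and $S+u\subset S$. As $S$ is finite, $u=0$. This contradicts $c\notin Q\mathbb Z^d$. ∎

Fix $k\ge2$. We examine what happens in $k$ consecutive digits when $k$ additions are carried out at once. Let $c^1,\dots,c^k\in\mathbb Z^d$ be the incoming carries. Identify a word $y\in D^k$ with $\sum_{l<k}Q^ly_l$. Its *outgoing carries* are the carries into level $k$ in the additions $y+c^i$. Its *contribution* is the vector $\xi(y)\in\Gamma^k$ with entries
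$$\xi_i(y)=\sum_{l<k}\big(w((y+c^i)_l)-w(y_l)\big).$$

**Lemma 3.3.** *Suppose that $c^1=0$ and $c^2\notin Q\mathbb Z^d$. There are digits $y_1,\dots,y_{k-1}$ such that the words*
$$y(b)=(b,y_1,\dots,y_{k-1}),\qquad b\in B,$$
*all have the same outgoing carries. Moreover, the map $\theta(b)=\xi(y(b))-\xi(y(0))$ has first coordinate zero, and the values of its second coordinate generate $\Gamma$.*

*Proof.* Choose $y_1,\dots,y_{k-1}$ in turn so that
$$(y(0)+c^i)_{i-1}=\delta_*,\qquad 2\le i\le k.$$
This is possible by (2.1). We have $y(b)=y(0)+b$. When $b$ is added to $y(0)+c^i$, the carries lie in $E$ from level $1$ on. For $i\ge2$ they stop no later than at the interior digit at level $i-1$. So no digit at level $k$ or above changes, and the outgoing carry does not depend on $b$. For $i=1$ the outgoing carry and the contribution are zero.

For $i=2$, only levels $0$ and $1$ can change. The digit at level $1$ stays in $\delta_*+E$, where $w$ vanishes. Hence $\theta_2(b)=f(b)-f(0)$, with $f$ as in Lemma 3.2 for $c=c^2$. ∎

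Let $\Theta$ be the set of all maps $\theta:B\to\Gamma^k$ that arise in this way. It is finite, since each entry is a signed sum of at most $4k$ values of $w$.

The next proposition is the main estimate. Its last step uses the coupling idea of Mineka [Mi].

**Proposition 3.4.** *Let $n_1=0$ and $n_2,\dots,n_k\in\mathbb Z^d$. Put*
$$K=\nu(n_2),\qquad J=\lceil\sqrt K\rceil,\qquad Z(x)=\big(H(x,n_i)\big)_{i=1}^k .$$
*For large $K$ there is a measurable partition of $X$ into finite classes with the following properties.*

**(i)** *The conditional measure of $\mathbb P$ on each class is uniform, and the digits below level $J$ are constant on each class.*

**(ii)** *Outside a union of classes of measure $o(1)$, each class is assigned a map $\theta\in\Theta$ such that, for every $b\in B$, the laws of $Z$ and $Z-\theta(b)$ on the class are at total variation distance $o(1)$.*

*The errors tend to zero as $K\to\infty$, uniformly in $n_2,\dots,n_k$.*

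*Proof.* Let $c^i_j$ be the carries in the addition $x+n_i$. Call level $j$ *active* if $c^2_j\notin Q\mathbb Z^d$. This event depends only on the digits below $j$. By (2.1), it means that $x_j\ne(x+n_2)_j$. Lemma 2.2(iv) shows that every $x\in X$ has at least $K/C$ active levels.

Let $j_1$ be the first active level that is at least $J$, and let $j_{r+1}$ be the first active level that is at least $j_r+k$. For large $K$ we have $K/C\ge J+kJ$, so $j_1,\dots,j_J$ exist. Call the intervals $[j_r,j_r+k)$, $1\le r\le J$, the *blocks* of $x$.

Let $W_r\subset D^k$ be the set of words that, given the carries into the $r$th block, produce the same outgoing carries as the actual word of $x$ in that block. The *class* of $x$ consists of all points obtained by putting an arbitrary word of $W_r$ in the $r$th block, for each $r$.

These replacements do not affect the carries into or out of any block, or the carries at levels outside the blocks. Hence they preserve the blocks and the sets $W_r$. The classes therefore form a partition, and each class is a copy of $W_1\times\dots\times W_J$.

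The members of a class share their digits from level $j_J+k$ on, and their prefixes up to that level are equally probable. This proves (i). Outside the blocks, the digits of $x$ and of each $x+n_i$ are constant on the class. So on a class we have
$$Z=\text{const}+\xi^{(1)}+\dots+\xi^{(J)}, \tag{3.1}$$
where the $\xi^{(r)}$ are the contributions of independent uniform words from the sets $W_r$.

Lemma 3.3 applies to the carries into each block. The word $y(0)$ that it supplies is determined by the preceding digits. Given those digits, the block equals $y(0)$ with probability $p=|D|^{-k}$. The number of blocks where this happens is thus binomial with parameters $J$ and $p$, and it is at least $pJ/2$ with probability $1-o(1)$.

Consider a class containing a point with at least $pJ/2$ such blocks. For each of these blocks, $W_r$ contains all the words $y(b)$, $b\in B$. At least $M=\lceil pJ/(2|\Theta|)\rceil$ of these blocks have the same map $\theta$. Assign such a $\theta$ to the class, and fix $M$ corresponding blocks.

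Let $b\in B\setminus\{0\}$. In each of the $M$ blocks, the words $y(0)$ and $y(b)$ have probability at least $p$. We can therefore sample from $W_r$ as follows. With probability $2p$, choose between these two words by a fair coin. Otherwise use the residual distribution.

The number $N$ of blocks in which a coin is used is binomial with parameters $M$ and $2p$. Condition on this set of blocks and on the words in all other blocks. By (3.1),
$$Z=\text{const}+S_N\,\theta(b),$$
where $S_N$ is the number of heads in $N$ fair tosses. The laws of $S_N$ and $S_N-1$ are at total variation distance $O((N+1)^{-1/2})$. Since $N\to\infty$ in probability, (ii) follows. ∎

We now transfer this invariance to the tiling space. For $\Delta\in G^k$, write $\varphi_\Delta=\varphi_{\Delta_1}\times\dots\times\varphi_{\Delta_k}$. For $\mathbf v=(v_1,\dots,v_k)$, let $\Lambda_{\mathbf v}$ be the law of $(\varphi_{v_1}\mathcal T,\dots,\varphi_{v_k}\mathcal T)$ when $\mathcal T$ has law $\mu$.

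**Proposition 3.5.** *Suppose that $\Lambda_{\mathbf v}\to\Lambda$ weakly along a sequence for which $\kappa(v_i-v_j)\to\infty$ whenever $i\ne j$. Then, after a permutation of the coordinates,*
$$\Lambda=\sum_{\theta\in\Theta}\Lambda^\theta,$$
*where $\Lambda^\theta$ is a nonnegative measure invariant under $\varphi_{\theta(b)}$ for all $b\in B$.*

*Proof.* Pass to a subsequence and relabel so that $\kappa(v_2-v_1)$ is the largest of the numbers $\kappa(v_i-v_j)$. Since $\mu$ is invariant, we may assume that $v_1=0$. Apply Proposition 3.4 with $n_i=[v_i]$. Then $K\to\infty$ and $\nu(n_i)\le K$, so $|Z_i|\le CK$ by Lemma 2.2(iii).

Let $f\in C(\Omega^k)$, and define
$$\Psi_x(s,z)=f\Big(\big(\mathcal T_{x+n_i}-(s+v_i-\rho n_i-z_i)\big)_{i=1}^k\Big).$$
By (2.5) and (2.6), for every $\Delta\in G^k$,
$$\int f\circ\varphi_\Delta\,d\Lambda_{\mathbf v}=c_*\int_X\int_{S_x}\Psi_x\big(s,Z(x)-\Delta\big)\,ds\,d\mathbb P(x). \tag{3.2}$$

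Call a class *good* if it has been assigned a map $\theta$ and if each $x+n_i$ has a zero digit at some level in $[J/2,J)$. The second condition depends only on the digits of $x$ below $J$, so it is a property of the class. Each $x+n_i$ is Haar distributed, so the good classes have total measure $1-o(1)$.

Let $x$ lie in a good class, and add a vector $n$ with $|n|\le K^2+1$ to $x+n_i$. For large $K$, Lemma 2.1 shows that the carries enter $E$ before level $J/2$ and then stop at the zero digit. Thus $H(x+n_i,n)$ is constant on the class.

It follows that $S_x$ is constant on the class. By (2.4), it also follows that for each $i$ the tilings $\mathcal T_{x+n_i}$, with $x$ in the class, agree on the ball of radius $K^2/3$ about the origin. For fixed $\Delta$, the translations of these tilings that occur in (3.2) have size $O(K)$. Since $f$ is uniformly continuous, we may replace $\Psi_x$ by $\Psi_{x'}$, for one chosen point $x'$ of the class, with a uniform error $o(1)$.

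After this replacement, the integrand depends on $x$ only through $Z(x)$. By Proposition 3.4(ii), its average over the class changes by $o(1)$ when $\Delta=0$ is replaced by $\Delta=\theta(b)$.

Let $\Lambda^\theta_{\mathbf v}$ be the part of $\Lambda_{\mathbf v}$ that comes from the good classes assigned $\theta$. We have shown that
$$\int f\circ\varphi_{\theta(b)}\,d\Lambda^\theta_{\mathbf v}-\int f\,d\Lambda^\theta_{\mathbf v}\longrightarrow0 .$$
The remainder $\Lambda_{\mathbf v}-\sum_\theta\Lambda_{\mathbf v}^\theta$ has mass $o(1)$. Take $\Lambda^\theta$ to be the limits of $\Lambda^\theta_{\mathbf v}$ along a further subsequence. ∎

*End of the proof of Theorem 1.2.* We show by induction on $k$ that every limit $\Lambda$ as in Proposition 3.5 equals $\mu^k$. Since all one-coordinate marginals of $\Lambda_{\mathbf v}$ equal $\mu$, this gives (1.1) by approximation. This way of deducing multiple mixing from an extra invariance of the limit is familiar from homogeneous dynamics; see [Mo].

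Let $k=2$. By Lemma 3.3, each $\Lambda^\theta$ is invariant under $\mathrm{id}\times\varphi_\gamma$ for all $\gamma\in\Gamma$. Since $\Gamma$ is dense, $\Lambda$ is invariant under $\mathrm{id}\times\varphi_v$ for all $v\in G$. For every continuous $g\ge0$, the second marginal of $(g\otimes1)\Lambda$ is then $G$-invariant, so it equals $(\int g\,d\mu)\,\mu$. Hence $\Lambda=\mu^2$.

As a consequence, $\varphi_u$ is weakly mixing for every $u\in G\setminus\{0\}$. Indeed, the number of distinct vectors $[tu]$, $t=1,\dots,N$, grows linearly in $N$. By (2.2), $\kappa(tu)$ is unbounded. So $\varphi_u$ is mixing along a subsequence and has no nonconstant eigenfunction.

Now let $k\ge3$. By induction, the marginal of $\Lambda$ on any proper set of coordinates is a product. Fix $\theta$, and choose $\Delta\in\theta(B)$ with $\Delta_2\ne0$. The set $I=\{i:\Delta_i\ne0\}$ contains $2$ but not $1$. The map $\prod_{i\in I}\varphi_{\Delta_i}$ is ergodic for $\mu^I$, being a product of weakly mixing maps.

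Let $g\ge0$ be a continuous function of the coordinates outside $I$. The $I$-marginal of $g\Lambda^\theta$ is invariant under this map and absolutely continuous with respect to $\mu^I$. It is therefore a multiple of $\mu^I$. Thus $\Lambda^\theta$ is the product of $\mu^I$ and its own marginal on the complement $I^c$. That marginal is at most $\mu^{I^c}$.

Summing over $\theta$ gives $\Lambda\ll\mu^k$. Finally, $\Lambda$ is invariant under the diagonal action, which is ergodic for $\mu^k$ by weak mixing. Hence $\Lambda=\mu^k$. ∎

## 4. Proof of Proposition 1.3

Suppose the conclusion fails. Then there are a number $K$ and vectors $n^{(t)}\to\infty$ in $\mathbb Z^d$, within distance $1$ of $V$, with $\nu(n^{(t)})\le K$.

Pass to a subsequence on which the list of nonzero digits is constant. We may also assume that each gap between the levels of consecutive nonzero digits is either constant or tends to infinity. Start from the highest nonzero digit, and group with it all those reached through constant gaps. This gives
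$$n^{(t)}=Q^{l_t}z+r_t .$$
Here $z\in\mathbb Z^d$ is fixed, and $z\ne0$ by uniqueness of expansions. The remainder $r_t$ is a sum of at most $K$ terms $Q^j\delta$ with $\delta\in D$ and $l_t-j\to\infty$. Since $n^{(t)}\to\infty$, we have $l_t\to\infty$.

We claim that there are a linear functional $\ell$ vanishing on $V$, a number $\lambda>1$, and a linear functional $\ell_*$ such that
$$\lambda^{-j}\,\ell\circ Q^j\to\ell_*\quad\text{as }j\to\infty,\qquad \ell_*(z)\ne0. \tag{4.1}$$

In case (ii) we have $z\notin V$. Take $\lambda=q$ and any $\ell=\ell_*$ that vanishes on $V$ but not at $z$.

In case (i), take any nonzero $\ell$ vanishing on $V$. The eigenvalues of $Q$ are distinct and greater than $1$. Expand $\ell$ in left eigenvectors. Let $\ell_*$ be the nonzero component with the largest eigenvalue, and let $\lambda$ be that eigenvalue. This gives the convergence in (4.1). The space $\ker\ell_*\cap\mathbb Q^d$ is a proper $Q$-invariant subspace of $\mathbb Q^d$, so it is zero by irreducibility. Thus $\ell_*(z)\ne0$, and the claim holds.

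By (4.1), $|\ell(Q^j\delta)|=O(\lambda^j)$ for $\delta\in D$. Therefore $\lambda^{-l_t}\ell(r_t)\to0$, and
$$\lambda^{-l_t}\,\ell(n^{(t)})\longrightarrow\ell_*(z)\ne0 .$$
So $|\ell(n^{(t)})|\to\infty$. This is impossible, because $n^{(t)}$ stays within distance $1$ of $V$. ∎

## 5. Proof of the main theorem, further results, and open questions

*Proof of Theorem 1.1.* Take $R=1$ and $w(e_i)=e_i$ for $1\le i\le d$. If $G=\mathbb R^d$, also put $w(-e_1)=\alpha$, where $1,\alpha_1,\dots,\alpha_d$ are rationally independent. Let $w$ vanish elsewhere. Then $\Gamma$ is dense in $G$.

Let $A$ be the companion matrix of a totally real algebraic integer of degree $d$. For a large integer $q$, the matrix $Q=A+qI$ satisfies $\|Q^{-1}\|\le1/20$ and condition (i) of Proposition 1.3. Section 2 supplies the substitution tiling system.

Part (i) follows from Proposition 1.3 and Theorem 1.2. For part (ii), the vectors $v_t=\rho Q^te_1$ tend to infinity and have $\kappa(v_t)=1$, so Proposition 3.1 applies. ∎

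**Example 5.1.** In the plane, take
$$Q=\begin{pmatrix}21&1\\1&22\end{pmatrix},\qquad \rho=8,\qquad w(e_1)=e_1,\quad w(e_2)=e_2 .$$
Here $\|Q^{-1}\|=23/461<1/20$, and the eigenvalues are $(43\pm\sqrt5)/2$. We obtain a substitution $\mathbb Z^2$-action in which every nonzero shift is mixing of all orders. Adding $w(-e_1)=(\sqrt2-1,\sqrt3-1)$ gives an $\mathbb R^2$-action in which every one-parameter subgroup is mixing of all orders.

The same labels placed on undeformed cubes give a system with pure point spectrum, since the fixed point is a regular Toeplitz configuration. Taking $\rho$ large makes the deformation as small as we please relative to the tiles. So an arbitrarily small change of shape can turn pure point spectrum into mixing in every direction.

Theorem 1.2 also covers ordinary cube substitutions and arbitrary expansions.

**Corollary 5.2.** *Let $G=\mathbb R^d$ with $d\ge2$, and let the data be as in Section 1.*

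**(i)** *If $Q=qI$ with $q>0$, then the action is mixing along a subspace $V$ if and only if $V\cap\mathbb Z^d=\{0\}$. In that case it is mixing of all orders along $V$.*

**(ii)** *For every $Q$, the action is mixing of all orders along every line outside a set of directions of Hausdorff dimension zero.*

*Proof.* (i) Sufficiency follows from Proposition 1.3(ii) and Theorem 1.2. Conversely, if $0\ne z\in V\cap\mathbb Z^d$, then $\rho q^tz\in V$ and $\kappa(\rho q^tz)=\nu(z)$ is bounded.

(ii) By Theorem 1.2, an exceptional line passes within distance $1$ of infinitely many $n$ with $\nu(n)\le K$, for some $K$. By (2.2), there are $O(l^K)$ such vectors with $2^l\le|n|<2^{l+1}$. Each confines the direction to a set of diameter $O(2^{-l})$. Since $\sum_l l^K2^{-ls}<\infty$ for every $s>0$, the exceptional directions for each $K$ form a set of dimension zero. So does their union. ∎

**Open questions.**

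1. Is there a self-affine FLC tiling that is mixing in every direction? Proposition 1.3 suggests looking at non-Pisot expansions whose eigenvalues have distinct moduli.

2. What is the spectral type of the directional flows in Theorem 1.1, and how fast do their correlations decay? The proof passes to weak limits and gives no rate.
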